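\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\cpt}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\cu}{\overline{c}}
\newcommand{\cl}{\underline{c}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Oscillating Thin Obstacles via a Trace Inequality]
{Highly Oscillating Thin Obstacles via a Trace Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

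\begin{abstract}
This paper concerns a thin obstacle carried by the set where a hyper-plane
$\Gamma\subset\R^n$, $n\ge3$, cuts an $\e$-periodic array of holes of size
$\e^{n/(n-1)}$. Lee, Str\"omqvist and Yoo proved that, for almost every normal,
the constraint turns as $\e\to0$ into a penalty on $\Gamma$ whose coefficient
is the averaged capacity of the hole. We give a short and elementary proof.
Its core is a trace inequality, with the averaged capacity as its constant, for
functions that vanish on the intersection. The inequality follows from
Sobolev's inequality on blocks whose size is chosen by Dirichlet's
approximation theorem. No discrepancy estimate, cell equation or convergence
of measures is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
Fix $n\ge3$ and a bounded open set $\Omega\subset\R^n$. The model hole is a
compact set $T\subset B_1$ which is the closure of its interior and has
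Lipschitz boundary. Given $\nu\in S^{n-1}$ and $x^0\in\R^n$, let
\[
\Gamma=\{x\in\R^n:(x-x^0)\cdot\nu=0\},
\]
and write $\sigma$ for its surface measure. We place a copy of $T$, scaled by
$a_\e=\e^{n/(n-1)}$, at each point of $\e\Z^n$, and keep the part that lies on
$\Gamma$:
\[
\gamma_\e^k=\Gamma\cap(\e k+a_\e T),\qquad
\Gamma_\e=\bigcup_{k\in\Z^n}\gamma_\e^k .
\]

The data are $f\in L^2(\Omega)$ and an obstacle $\psi\in H^1(\Omega)$ which is
nonpositive on $\partial\Omega$, meaning that $\psi^+\in H^1_0(\Omega)$. Put
\begin{align*}
\cK&=\{v\in H_0^1(\Omega):v\ge0\text{ a.e.}\},\\
\cK_\e&=\{v\in\cK: v\ge\psi\ \ \sigma\text{-a.e. on }\Gamma_\e\cap\Omega\},
\end{align*}
where values on $\Gamma$ are traces. The solution $u_\e$ of the thin obstacle
problem is the unique minimizer of
\begin{equation}\label{eq-J}
J(v)=\int_\Omega\frac12|\nabla v|^2-fv\,dx,\qquad v\in\cK_\e .
\end{equation}
The question is which problem the limit of $u_\e$ solves as $\e\to0$.

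\subsection{Related Works}
That many small holes leave a capacitary term in the limit goes back to
Marchenko and Khruslov \cite{MK64}, Rauch and Taylor \cite{RT}, and Cioranescu
and Murat \cite{CM}. The problem above, in which the sets $\gamma_\e^k$ are
unevenly spaced and vary in shape, was solved by Lee, Str\"omqvist and Yoo
\cite{LSY}. Karakhanyan and Str\"omqvist extended the result to the
$p$-Laplacian \cite{KS14} and to convex surfaces \cite{KS16}. Koroleva and
Str\"omqvist \cite{KoS} computed the $\Gamma$-limit for a related class of
oscillating obstacles on a hyper-plane.

In \cite{LSY,KS14,KS16} the intersections are counted by discrepancy estimates,
and correctors $w_\e$ are obtained by solving an equation in each cell. The
hard step is to pass to the limit in the pairing of $\Delta w_\e$ (or
$\Delta_pw_\e$) with a sequence that converges only weakly. In \cite{LSY} this
takes a barrier, a covering argument and the theorems of Egorov and Lusin. In
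\cite{KS14} it takes quasi-uniform convergence. That pairing does not occur in
the proof below.

Several of our ingredients are borrowed. Separating the energy near the holes
from the rest, and bounding it below through local means, is the strategy of
Ansini and Braides \cite{AB}, although we do not need their joining lemma.
Cubes of intermediate size are a basic tool of \cite{MK06}. The one-cell
estimate \eqref{eq-step1} is a form of Maz'ya's capacitary Poincar\'e
inequality \cite[Chapter 10]{Ma}; compare also \cite{RT}. Counting row by row,
so that only one slope of $\Gamma$ matters, comes from \cite{LSY}, and
comparing $q$ consecutive multiples of $\alpha$ with those of $p/q$ is
classical \cite[Chapter 2]{KN}.

Our contribution is the observation that there is a block size at which the
counting reduces to a Riemann sum while Sobolev's inequality still controls all
errors. This gives the trace inequality \eqref{eq-key} directly, and
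homogenization follows from it. The order is opposite to that of \cite{KS14},
where a Poincar\'e inequality is obtained as an application.

\subsection{Main Theorem}

\begin{definition}
The capacity of a compact set $K\subset\R^n$ is
\[
\cpt K=\inf\left\{\int_{\R^n}|\nabla g|^2dx:
g\in C_c^\infty(\R^n),\ g\ge1\text{ on }K\right\}.
\]
\end{definition}

\begin{definition}[Averaged capacity, \cite{LSY}]
For $E\subset\R^n$ and $s\in\R$, let $E(s)=\{y\in E:y\cdot\nu=s\}$ be the slice
of $E$ at height $s$. For compact $K$ we set
\[
\cpt_\nu(K)=\int_\R\cpt K(s)\,ds .
\]
\end{definition}

Let $\cD$ be the set of $\alpha\in\R$ for which there is $c_0>0$ such that
\begin{equation}\label{eq-dioph}
|q\alpha-p|\ge c_0\,q^{-7/6}\quad\text{for all integers $p$ and $q\ge1$}.
\end{equation}

\begin{thm}\label{thm-main}
For a.e.\ $\nu\in S^{n-1}$, some ratio $\nu_i/\nu_j$ belongs to $\cD$. For each
such $\nu$ and every $x^0\in\R^n$, we have $u_\e\weak u$ in $H_0^1(\Omega)$ as
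$\e\to0$, where $u$ is the unique minimizer over $\cK$ of
\[
J_\nu(v)=\int_\Omega\frac12|\nabla v|^2-fv\,dx
+\frac12\cpt_\nu(T)\int_{\Gamma\cap\Omega}((\psi-v)^+)^2d\sigma .
\]
Moreover, $u$ is the only function in $\cK$ that solves
\begin{equation}\label{eq-limit}
-\Delta u=\cpt_\nu(T)(\psi-u)^+d\sigma+f\chi_{\{u>0\}}\quad\text{in }\Omega
\end{equation}
and satisfies $f\le0$ a.e.\ on $\{u=0\}$.
\end{thm}

\begin{remark}
This is the main theorem of \cite{LSY}, without the assumption that $\psi$ is
bounded. Every normal admitted there is admitted here, see
Remark~\ref{rem-normals}. The sign condition matters only for uniqueness: if
$\psi=0$ and $f=1$, the zero function solves \eqref{eq-limit} but is not the
minimizer.
\end{remark}

\subsection{Outline of the paper}
We cut a thin layer $S_\e$ around $\Gamma$ into congruent blocks. The argument
then has two parts.
\begin{itemize}
\item \emph{Counting.} In each block, the capacities of the sets $\gamma_\e^k$
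add up to $\cpt_\nu(T)+o(1)$ per unit area of $\Gamma$. This is
Lemma~\ref{lem-count}, proved in Section~\ref{sec-app}.
\item \emph{Energy.} Lifting a function by $\phi$ on $\Gamma_\e$ costs
asymptotically at most $\cpt_\nu(T)\int_\Gamma\phi^2d\sigma$
(Lemma~\ref{lem-cor}). A function $z$ that vanishes on $\Gamma_\e$ spends
asymptotically at least $\cpt_\nu(T)\int_\Gamma z^2d\sigma$ inside $S_\e$
(Lemma~\ref{lem-key}).
\end{itemize}
Section~\ref{sec-proof} deduces the theorem from these two bounds.

\subsection{List of Notations}
\[
\begin{array}{ll}
a,\ \delta & a=a_\e\text{ and }\delta=a/\e,\text{ so that }
\e=\delta^{n-1},\ a=\delta^n,\ a^{n-1}=\e^n.\\
\kappa & \cpt_\nu(T).\\
Q_k & \text{the cell }\e k+(-\e/2,\e/2)^n,\quad k\in\Z^n.\\
s_k & (x^0-\e k)\cdot\nu/a,\text{ the height at which $\Gamma$ cuts hole $k$}.\\
z_D & \text{the mean value of $z$ over $D$}.\\
2^* & 2n/(n-2).\\
C & \text{a constant depending only on $n$, $\nu$ and $T$}.
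\end{array}
\]
In this notation
\begin{equation}\label{eq-gamma}
\gamma_\e^k=\e k+a\,T(s_k),
\end{equation}
and this set is empty unless $|s_k|\le1$.

\subsection{Heuristic arguments and computation of the block size}
This subsection is motivation only. A unit area of $\Gamma$ meets about
$a\e^{-n}$ holes, each in a set of capacity about $a^{n-2}$. The product is
$1$, which explains the choice of $a_\e$.

Now take a block of side $r=q\e$. Along a row of $q$ cells, $\Gamma$ meets about
$q\delta=(r^n/a^{n-2})^{1/n}$ holes. This number must be large if all slices of
$T$ are to be sampled. On the other hand, we shall replace means over cells by
the mean over the block, and the squared error is bounded by a multiple of
$(r^{2n-2}/a^{n-2})^{1/n}$ times the energy. So we need
\[
r^{2n-2}\ll a^{n-2}\ll r^n .
\]
There is room for such an $r$ because $2n-2>n$ when $n\ge3$.

\section{Correctors and the Trace Inequality}\label{sec-cor}

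In this section and the next, some ratio $\nu_i/\nu_j$ lies in $\cD$ and $\e$ is
small. After permuting the coordinates and changing the sign of $\nu$, we may
assume that $\nu_n>0$ and $\alpha:=\nu_1/\nu_n\in\cD$.

\subsection{Capacity of the slices}
We use the textbook properties of capacity on compact sets
\cite[Section 4.7]{EG}. It is monotone, translation invariant, homogeneous of
degree $n-2$, continuous along decreasing sequences, and strongly subadditive:
$\cpt(K\cup L)+\cpt(K\cap L)\le\cpt K+\cpt L$. Applied to $B$ and $A\cup L$, the
last property gives
\begin{equation}\label{eq-subadd}
\cpt(B\cup L)-\cpt(A\cup L)\le\cpt B-\cpt A\quad\text{if }A\subset B.
\end{equation}

The capacity of $T(s)$ may jump as $s$ varies, for instance when $T$ is a cube
with a face orthogonal to $\nu$. Also, our constraint holds only
$\sigma$-a.e. The first lemma disposes of both points. Let
\[
\cu(s)=\cpt T(s),\qquad
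\cl(s)=\sup\{\cpt A: A\subset(\inte T)(s)\text{ compact}\}.
\]
Then $0\le\cl\le\cu\le C$, and both functions vanish outside $[-1,1]$.

\begin{lemma}\label{lem-slices}
\textup{(1)} The functions $\cl$ and $\cu$ are continuous at a.e.\ point, and
both have integral $\kappa$.

\textup{(2)} If $g\in H^1(\R^n)$ has compact support and its trace equals a
constant $m$ a.e.\ on $T(s)$, then $m^2\cl(s)\le\int|\nabla g|^2dx$.
\end{lemma}

\begin{proof}
(1) Let $K^t$ be the closed $t$-neighbourhood of a compact set $K$. Then
$\cpt K(s')\le\cpt K^t(s)$ for $|s'-s|\le t$, and
$\cpt K^t(s)\downarrow\cpt K(s)$ as $t\downarrow0$. Hence $s\mapsto\cpt K(s)$ is
upper semicontinuous, and $\cpt_\nu(K^t)\to\cpt_\nu(K)$. In particular $\cu$ is
upper semicontinuous. The function $\cl$ is lower semicontinuous, because a
compact subset of $\inte T$ stays in $\inte T$ under small translations. Both
are therefore continuous wherever they agree, and it remains to show that
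$\int(\cu-\cl)\,ds=0$.

Near each boundary point, $T$ is an epigraph in some direction. So $T$ is a
finite union of compact sets $K_i$ for which there are unit vectors $\xi_i$ with
$K_i+t\xi_i\subset\inte T$ for all small $t>0$. The larger sets $K_i^t$ cover
$T$. Enlarging one set at a time and using \eqref{eq-subadd}, we get
\[
\cu(s)-\cl(s)\le\sum_i\big[\cpt K_i^t(s)-\cpt\,(K_i+t\xi_i)(s)\big].
\]
The integral of the right side is $\sum_i[\cpt_\nu(K_i^t)-\cpt_\nu(K_i)]$, which
tends to $0$ with $t$.

(2) We may take $m=1$. Let $A\subset(\inte T)(s)$ be compact. Mollify $g$ at a
small scale in the $n-1$ directions orthogonal to $\nu$. The result equals $1$
on $A$, and it is continuous because $H^1(\R^n)\subset C(\R;L^2(\R^{n-1}))$. A
second mollification, in all variables, approximates it uniformly by functions
in $C_c^\infty(\R^n)$. Neither step increases the Dirichlet integral, so
$\cpt A\le\int|\nabla g|^2dx$.
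\end{proof}

\subsection{Blocks}
For a positive integer $q$, put $r=q\e$ and $S_\e=\{x:\dist(x,\Gamma)<r\}$. The
\emph{blocks} are the sets
\[
P=\left\{x\in S_\e:\ ql_i-\tfrac12<x_i/\e<q(l_i+1)-\tfrac12
\ \text{ for }i<n\right\},\quad l\in\Z^{n-1}.
\]
They are disjoint and cover $\sigma$-almost all of $\Gamma$. Each is a translate
of $r$ times the fixed parallelepiped
$\{x\in(0,1)^{n-1}\times\R:|x\cdot\nu|<1\}$. Its middle section is
$\Gamma\cap P$, of area $r^{n-1}/\nu_n$. Let
\[
\cZ_P=\{k\in\Z^n:\e k\in P,\ |s_k|\le1\}.
\]

\begin{lemma}\label{lem-count}
One can choose $q=q_\e$ so that, as $\e\to0$,
\begin{equation}\label{eq-size}
q\to\infty,\qquad r^{2n-2}/a^{n-2}\to0,
\end{equation}
and, uniformly in $P$,
\begin{equation}\label{eq-count}
a^{n-2}\sum_{k\in\cZ_P}F(s_k)=\left(\int_\R F\,ds+o(1)\right)\sigma(\Gamma\cap P)
\end{equation}
for every bounded, a.e.\ continuous $F$ that vanishes outside $[-1,1]$.
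\end{lemma}

The proof is in Section~\ref{sec-app}, and we fix this $q$. By \eqref{eq-size},
$r\to0$ and $\e/r\to0$. Hence $Q_k\subset P$ for $k\in\cZ_P$. Every $k$ with
$\gamma_\e^k\ne\emptyset$ belongs to exactly one $\cZ_P$. The choice
$F=\chi_{[-1,1]}$ gives
\begin{equation}\label{eq-number}
a^{n-2}\,\#\cZ_P\le Cr^{n-1}.
\end{equation}

\subsection{The two energy estimates}
Both estimates use the usual logarithmic cut-off
\[
\zeta_k(x)=\min\left\{1,\ \frac1\Lambda\log^+\frac{\e}{3|x-\e k|}\right\},
\qquad \Lambda=\log\frac{\e}{3a}\to\infty .
\]
It equals $1$ on $\gamma_\e^k$, has compact support in $Q_k$, and satisfies
$\int|\nabla\zeta_k|^ndx=C\Lambda^{1-n}\to0$. As $\frac12=\frac1n+\frac1{2^*}$,
H\"older's inequality gives
\begin{equation}\label{eq-cutoff}
\|\nabla(\zeta_kg)\|_{L^2(\R^n)}\le\|\nabla g\|_{L^2(Q_k)}
+o(1)\,\|g\|_{L^{2^*}(Q_k)},
\end{equation}
uniformly in $k$ and in $g\in H^1(Q_k)$.

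\begin{lemma}[Correctors]\label{lem-cor}
Let $0\le\phi\in C_c^\infty(\Omega)$. There are $w_\e\in\cK$ such that
$w_\e\ge\phi$ on $\Gamma_\e$, $w_\e\weak0$ in $H_0^1(\Omega)$, and
\[
\limsup_{\e\to0}\int_\Omega|\nabla w_\e|^2dx\le\kappa\int_\Gamma\phi^2d\sigma .
\]
\end{lemma}

\begin{proof}
By \eqref{eq-gamma} and the definition of capacity, there are
$g_k\in C_c^\infty(\R^n)$ with $g_k\ge1$ on $\gamma_\e^k$ and
$\int|\nabla g_k|^2dx\le a^{n-2}(\cu(s_k)+\e)$. Put
\[
w_\e=\sum_P\Big(\sup_P\phi\Big)\sum_{k\in\cZ_P}\zeta_k|g_k| .
\]
This finite sum is nonnegative, is at least $\phi$ on $\Gamma_\e$, and has
compact support in $\Omega$ for small $\e$. Its terms have disjoint supports.
Combining \eqref{eq-cutoff} with Sobolev's inequality
$\|g_k\|_{L^{2^*}(\R^n)}\le C\|\nabla g_k\|_{L^2(\R^n)}$, and then using
\eqref{eq-count} with $F=\cu$ and \eqref{eq-number}, we find
\[
\int_\Omega|\nabla w_\e|^2dx
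\le(\kappa+o(1))\sum_P\Big(\sup_P\phi\Big)^2\sigma(\Gamma\cap P)
\longrightarrow\kappa\int_\Gamma\phi^2d\sigma .
\]
Thus $w_\e$ is bounded in $H_0^1(\Omega)$. It vanishes outside $S_\e$, so
$w_\e\weak0$.
\end{proof}

The matching lower bound is the heart of the proof.

\begin{lemma}[Trace inequality]\label{lem-key}
If $z\in H^1(\R^n)$ vanishes $\sigma$-a.e.\ on $\Gamma_\e$, then
\begin{equation}\label{eq-key}
\kappa\int_\Gamma z^2d\sigma\le(1+o(1))\int_{S_\e}|\nabla z|^2dx,
\end{equation}
where $o(1)$ does not depend on $z$.
\end{lemma}

\begin{proof}
We may assume $\kappa>0$. Fix a block $P$; all error terms below are uniform in
$P$ and $z$. Cells and blocks have fixed shapes, so the Sobolev--Poincar\'e and
trace inequalities give, after scaling,
\begin{align}
\|z-z_D\|_{L^{2^*}(D)}&\le C\|\nabla z\|_{L^2(D)}
\qquad(D=Q_k\text{ or }D=P),\label{eq-SP}\\
\|z-z_P\|_{L^2(\Gamma\cap P)}&\le Cr^{1/2}\|\nabla z\|_{L^2(P)}.\label{eq-tr}
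\end{align}
Write $\lambda_k=a^{n-2}\cl(s_k)$, and let $k$ range over $\cZ_P$.

\emph{Step 1: one cell.} The function $\zeta_k(z_{Q_k}-z)$ equals the constant
$z_{Q_k}$ a.e.\ on $\gamma_\e^k$. By Lemma~\ref{lem-slices}(2) and
\eqref{eq-gamma}, its Dirichlet integral is at least $\lambda_kz_{Q_k}^2$. So
\eqref{eq-cutoff} and \eqref{eq-SP} yield
\begin{equation}\label{eq-step1}
\lambda_k\,z_{Q_k}^2\le(1+o(1))\int_{Q_k}|\nabla z|^2dx .
\end{equation}

\emph{Step 2: from the cells to the block.} Let $E=\bigcup_kQ_k\subset P$. Since
$\e^n=a^{n-1}$, we have $\lambda_k\le C|Q_k|/a$, and $|E|\le Car^{n-1}$ by
\eqref{eq-number}. The inequalities of Jensen and H\"older, followed by
\eqref{eq-SP}, give
\begin{equation}\label{eq-step2}
\begin{aligned}
\sum_k\lambda_k(z_{Q_k}-z_P)^2
&\le\frac Ca\int_E(z-z_P)^2dx
\le\frac Ca|E|^{2/n}\|z-z_P\|^2_{L^{2^*}(P)}\\
&\le C\left(\frac{r^{2n-2}}{a^{n-2}}\right)^{1/n}\int_P|\nabla z|^2dx .
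\end{aligned}
\end{equation}
The last coefficient tends to $0$ by \eqref{eq-size}.

\emph{Step 3: from the block to the plane.} By \eqref{eq-step1},
\eqref{eq-step2} and the triangle inequality in $\ell^2$ with weights
$\lambda_k$,
\[
|z_P|\Big(\sum_k\lambda_k\Big)^{1/2}\le(1+o(1))\|\nabla z\|_{L^2(P)} .
\]
By \eqref{eq-count} with $F=\cl$, the left side is
$(\kappa+o(1))^{1/2}\|z_P\|_{L^2(\Gamma\cap P)}$. Together with \eqref{eq-tr}
this shows that
\[
\kappa^{1/2}\|z\|_{L^2(\Gamma\cap P)}\le(1+o(1))\|\nabla z\|_{L^2(P)} .
\]
Squaring and summing over the blocks proves \eqref{eq-key}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Since all competitors are nonnegative, replacing $\psi$ by $\psi^+$ changes
neither $\cK_\e$ nor $(\psi-v)^+$ for $v\in\cK$. So we assume $\psi\in\cK$.
Functions in $H_0^1(\Omega)$ are extended by zero. Their traces vanish
$\sigma$-a.e.\ on $\Gamma\setminus\Omega$, and the trace map
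$H_0^1(\Omega)\to L^2(\Gamma)$ is continuous.

\begin{lemma}\label{lem-sup}
For every $v\in\cK$ we have $\limsup_{\e\to0}J(u_\e)\le J_\nu(v)$.
\end{lemma}

\begin{proof}
Let $z=(\psi-v)^+\in\cK$. Take $0\le\phi\in C_c^\infty(\Omega)$, let $w_\e$ be
given by Lemma~\ref{lem-cor}, and set $\tilde v=v+(z-\phi)^+$. On $\Gamma_\e$ we
have $\tilde v+w_\e\ge\tilde v+\phi\ge v+z\ge\psi$, so
$\tilde v+w_\e\in\cK_\e$. Because $w_\e\weak0$,
\[
\limsup_{\e\to0}J(u_\e)\le\limsup_{\e\to0}J(\tilde v+w_\e)
\le J(\tilde v)+\frac\kappa2\int_\Gamma\phi^2d\sigma .
\]
Now let $\phi\to z$ in $H_0^1(\Omega)$. Then $\tilde v\to v$, and the right side
tends to $J_\nu(v)$.
\end{proof}

\begin{lemma}\label{lem-inf}
If $u_\e\weak u$ in $H_0^1(\Omega)$ along a sequence $\e\to0$, then
$J_\nu(u)\le\liminf J(u_\e)$ along that sequence.
\end{lemma}

\begin{proof}
The function $z_\e=(\psi-u_\e)^+$ vanishes $\sigma$-a.e.\ on $\Gamma_\e$, and
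$|\nabla z_\e|\le|\nabla u_\e|+|\nabla\psi|$. Also
$\|\nabla\psi\|_{L^2(S_\e)}\to0$, since $|S_\e\cap\Omega|\to0$.
Lemma~\ref{lem-key} therefore gives
$\kappa\int_\Gamma z_\e^2d\sigma\le\int_{S_\e}|\nabla u_\e|^2dx+o(1)$, that is,
\[
\int_{\Omega\setminus S_\e}|\nabla u_\e|^2dx
+\kappa\int_\Gamma((\psi-u_\e)^+)^2d\sigma
\le\int_\Omega|\nabla u_\e|^2dx+o(1).
\]
The lower limit of the first term is at least $\int_\Omega|\nabla u|^2dx$,
because $\chi_{\Omega\setminus S_\e}\nabla u_\e\weak\nabla u$ in $L^2$. The
second term is a convex continuous function of $u_\e\in H_0^1(\Omega)$, hence
weakly lower semicontinuous. Finally, $\int fu_\e\,dx\to\int fu\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The assertion about a.e.\ $\nu$ is Lemma~\ref{lem-ae} below. Since
$\psi\in\cK_\e$, we have $J(u_\e)\le J(\psi)$, so $u_\e$ is bounded in
$H_0^1(\Omega)$. By Lemmas~\ref{lem-sup} and~\ref{lem-inf}, each weak limit
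point $u\in\cK$ minimizes $J_\nu$ over $\cK$. As $J_\nu$ is strictly convex, the
minimizer is unique and the whole family converges to it.

It remains to identify the Euler--Lagrange equation, which we do by the usual
Lewy--Stampacchia argument. The derivative of $J_\nu$ at $u$ is
\[
\mu=-\Delta u-f-\kappa(\psi-u)^+d\sigma\in H^{-1}(\Omega).
\]
Let $0\le\phi\in C_c^\infty(\Omega)$ and $\theta_j=\min\{ju,1\}$. For small
$t>0$, both $u+t\phi$ and $u-t\phi\theta_j$ lie in $\cK$. Hence $\mu\ge0$ and
$\langle\mu,\phi\theta_j\rangle\le0$. Since $\nabla u\cdot\nabla\theta_j\ge0$ and
$\theta_j\le1$, the second inequality implies
\[
\int_\Omega\theta_j\,(\nabla u\cdot\nabla\phi-f\phi)\,dx
\le\kappa\int_\Gamma(\psi-u)^+\phi\,d\sigma .
\]
Let $j\to\infty$, and recall that $\nabla u=0$ a.e.\ on $\{u=0\}$. We obtain
$0\le\mu\le-f\chi_{\{u=0\}}$. So $f\le0$ a.e.\ on $\{u=0\}$, and $\mu$ is an
$L^2$ function vanishing a.e.\ on $\{u>0\}$. It follows that
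$u\in H^2_{\mathrm{loc}}(\Omega\setminus\Gamma)$, and therefore $\Delta u=0$
a.e.\ on $\{u=0\}\setminus\Gamma$. Thus $\mu=-f\chi_{\{u=0\}}$, which is
\eqref{eq-limit}.

Conversely, suppose $u\in\cK$ solves \eqref{eq-limit} and $f\le0$ a.e.\ on
$\{u=0\}$. Then $\langle\mu,v-u\rangle=-\int_{\{u=0\}}fv\,dx\ge0$ for all
$v\in\cK$, so $u$ is the minimizer by convexity.
\end{proof}

\section{Appendix: Rational Approximation}\label{sec-app}

\subsection{Known results for one slope}
We need only Dirichlet's pigeonhole theorem: for $\alpha\in\R$ and real
$M\ge1$, there are coprime integers $p,q$ with
\begin{equation}\label{eq-dirichlet}
1\le q\le M,\qquad|q\alpha-p|\le1/M .
\end{equation}

\subsection{Application to the heights $s_k$}

\begin{proof}[Proof of Lemma~\ref{lem-count}]
Choose $p,q$ by \eqref{eq-dirichlet}, with $\alpha=\nu_1/\nu_n$ and
$M=\delta^{-6/5}$. By \eqref{eq-dioph},
$q\ge(c_0M)^{6/7}=c_0^{6/7}\delta^{-36/35}$. Hence $q\to\infty$ and
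\[
h:=\frac{\nu_n}{q\delta}\to0 .
\]
On the other hand $r\le M\e=\delta^{n-11/5}$, so
\[
\frac{r^{2n-2}}{a^{n-2}}\le\delta^{(2n-2)(n-11/5)-n(n-2)}
=\delta^{(n-3)(n-7/5)+1/5}\le\delta^{1/5}.
\]
This proves \eqref{eq-size}.

Since $F$ vanishes outside $[-1,1]$, the sum in \eqref{eq-count} may be taken
over all $k\in\Z^n$ with $ql_i\le k_i<q(l_i+1)$ for $i<n$. Fix
$k_2,\dots,k_{n-1}$ and write $k_1=ql_1+j$. For a number $b$ independent of $j$
and $k_n$,
\[
s_k=b-\frac{\nu_n}{\delta}(j\alpha+k_n)=b-h(jp+qk_n)-hj(q\alpha-p).
\]
The last term has modulus less than $h$, by \eqref{eq-dirichlet}. Because $p$
and $q$ are coprime, $jp+qk_n$ takes every integer value exactly once as
$0\le j<q$ and $k_n\in\Z$. So these heights $s_k$ are the points of the
progression $b+h\Z$, each moved by less than $h$. Comparing $hF(s_k)$ with the
integral of $F$ over the corresponding interval of the progression, we get
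\[
\Big|h\sum_{j,k_n}F(s_k)-\int_\R F\,ds\Big|
\le\int_\R\ \osc_{(s-2h,\,s+2h)}F\ ds .
\]
The right side does not depend on $b$, and it tends to $0$ by dominated
convergence. There are $q^{n-2}$ choices of $k_2,\dots,k_{n-1}$, and
\[
\frac{a^{n-2}q^{n-2}}{h}=\frac{q^{n-1}a^{n-1}}{\e\,\nu_n}
=\frac{r^{n-1}}{\nu_n}=\sigma(\Gamma\cap P).
\]
This proves \eqref{eq-count}.
\end{proof}

\begin{lemma}\label{lem-ae}
For a.e.\ $\nu\in S^{n-1}$ we have $\nu_n\ne0$ and $\nu_1/\nu_n\in\cD$.
\end{lemma}

\begin{proof}
In a unit interval, the numbers $\alpha$ that violate \eqref{eq-dioph} for a
given $c_0$ form a set of measure at most $2c_0\sum_qq^{-7/6}$. Letting
$c_0\to0$ shows that $\R\setminus\cD$ is null. By Fubini's theorem, the cone
$\{x:x_n=0\text{ or }x_1/x_n\notin\cD\}$ is null in $\R^n$. It therefore meets
$S^{n-1}$ in a set of surface measure zero.
\end{proof}

\begin{remark}\label{rem-normals}
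The proof in \cite{LSY} requires a ratio $\alpha=\nu_i/\nu_j$ such that the
discrepancy $D_N$ of $\alpha,2\alpha,\dots,N\alpha$ modulo $1$ is
$o(N^{-\tau})$ for every $\tau<1$. Such an $\alpha$ lies in $\cD$. Indeed, if
$N|q\alpha-p|\le1/4$, these $N$ points are within $1/(4q)$ of $q^{-1}\Z$. They
miss an interval of length $1/(2q)$, so $D_N\ge1/(2q)$. With $\tau=6/7$ this
forces $N=O(q^{7/6})$, and \eqref{eq-dioph} follows.
\end{remark}

\end{document}
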